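\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\zs}{z_{\mathrm{s}}}
\newcommand{\rs}{\varrho_{\mathrm{s}}}
\newcommand{\nb}{\overline{\nu}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A short proof of exponential convergence]{A short proof of
  exponential convergence for subcritical solutions of the
  Becker-D\"oring equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Ca\~nizo and Lods that
  subcritical solutions of the Becker-D\"oring equations with a finite
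  exponential moment approach equilibrium exponentially fast. We add a
  weighted Hellinger distance to the free energy and show that the sum
  decays exponentially from time zero. The argument is quantitative,
  and it needs neither semigroup theory nor any earlier result on
  convergence or on moments. When the coagulation coefficients tend to
  infinity, it yields the spectral gap of the linearized equation as
  the rate. We also correct the explicit rate given for this case in
  the original statement.

  \medskip
  \noindent\textsc{Keywords:} Becker-D\"oring equations, exponential
  convergence, Lyapunov functional, Hellinger distance.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Becker-D\"oring equations}

The Becker-D\"oring equations \cite{BD35,BCP86} describe a population
of clusters which grow and shrink one particle at a time. The
concentrations $c_i(t)\geq 0$ of clusters made of $i$ particles obey
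\begin{equation}
  \label{eq:BD}
  c_i' = W_{i-1}-W_i \quad (i\geq 2),
  \qquad
  c_1' = -W_1-\sum_{k=1}^\infty W_k,
\end{equation}
where
\[
  W_i := a_i c_1 c_i - b_{i+1}c_{i+1}.
\]
The coagulation coefficients $a_i$ ($i\geq1$) and the fragmentation
coefficients $b_i$ ($i\geq 2$) are positive. The \emph{mass}
$\varrho=\sum_i i c_i$ does not change in time.

Set $Q_1=1$ and $Q_{i+1}=a_iQ_i/b_{i+1}$. Let $\zs$ be the radius of
convergence of $\sum_i iQ_iz^i$, and let
$\rs=\sum_i iQ_i\zs^i\in[0,\infty]$. A solution is \emph{subcritical}
if $\varrho<\rs$. For $0<\varrho<\rs$ there is exactly one
$z\in(0,\zs)$ such that the sequence $\Q_i:=Q_iz^i$ has mass
$\varrho$. This sequence is an equilibrium, because it satisfies the
detailed balance relation
\begin{equation}
  \label{eq:DB}
  z a_i\Q_i=b_{i+1}\Q_{i+1}\qquad(i\geq1).
\end{equation}

\subsection{Typical coefficients}

We work under the assumptions of \cite{CL13}: for some
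$A,\underline a>0$,
\begin{equation}
  \label{eq:hyp}
  \begin{gathered}
    \underline a\leq a_i\leq Ai,\qquad b_i\leq Ai,\qquad
    0<\zs<\infty,\\
    \lim_{i\to\infty}\frac{Q_{i+1}}{Q_i}=\frac1{\zs},\qquad
    \lim_{i\to\infty}\frac{a_{i+1}}{a_i}=1.
  \end{gathered}
\end{equation}
The two limits imply that $b_i/a_i\to\zs$. A standard example from
nucleation theory \cite{Penrose89} is $a_i=i^\alpha$,
$b_i=a_i(\zs+q\,i^{\mu-1})$, with $0\leq\alpha\leq1$, $0<\mu<1$ and
$q>0$.

The only result on \eqref{eq:BD} that we take from the literature is
well-posedness \cite[Theorems 2.2 and 3.6]{BCP86}. Under
\eqref{eq:hyp}, for each nonnegative datum with
$\sum_i i^2c_i(0)<\infty$, the integrated form of \eqref{eq:BD} has
exactly one global nonnegative solution with locally bounded mass, and
this solution conserves mass.

\subsection{Main results}

Convergence of subcritical solutions to $\Q$ goes back to
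\cite{BCP86,BC88}. For data with an exponential moment, Jabin and
Niethammer \cite{JN03} obtained the rate $\exp(-Ct^{1/3})$, and
Ca\~nizo and Lods \cite{CL13} then obtained an exponential rate. Murray
and Pego \cite{MP16} built on the linear theory of \cite{CL13} to treat
algebraic moments. Ca\~nizo, Einav and Lods \cite{CEL17} proved
exponential convergence by an entropy inequality when $a_i$ is
comparable to $i$, and showed that this inequality can fail for
sublinear $a_i$. See \cite{HY16} for a survey. To our knowledge, the
proof in \cite{CL13} has remained the only one which covers all of
\eqref{eq:hyp}.

Two constants from \cite{CL13} enter the statement. The first is the
\emph{spectral gap} $\lambda_0$ of the linearized equation. It is the
largest number such that
\begin{equation}
  \label{eq:gap}
  \lambda_0\sum_{i=1}^\infty\Q_ih_i^2
  \leq\sum_{i=1}^\infty za_i\Q_i(h_{i+1}-h_i-h_1)^2
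\end{equation}
for all sequences $h_i=O(i)$ with $\sum_i i\Q_ih_i=0$. (Finitely
supported sequences give the same number, as one sees by truncating $h$
and adjusting $h_1$.) The second is
\[
  B:=\sup_{k\geq1}\Big(\sum_{j=k+1}^\infty\Q_j\Big)
  \Big(\sum_{j=1}^k\frac1{a_j\Q_j}\Big).
\]
Throughout the paper we write $\delta:=(\zs-z)/4$.

\begin{thm}
  \label{thm:main}
  Assume \eqref{eq:hyp}. Let $c$ be a solution of \eqref{eq:BD} with
  mass $0<\varrho<\rs$ such that
  $\sum_i e^{\nu i}c_i(0)\leq M$ for some $\nu,M>0$. Then $B<\infty$
  and $\lambda_0\geq z/(4B)$. Moreover, there is an explicit
  $\nb\in(0,\nu)$, depending only on the coefficients, $\varrho$ and
  $\nu$, such that for every $\lambda_\star$ with
  \begin{equation}
    \label{eq:admissible}
    0<\lambda_\star\leq\lambda_0,\qquad
    2\lambda_\star<\delta\,\nb\,\liminf_{i\to\infty}a_i,
  \end{equation}
  we have
  \begin{equation}
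    \label{eq:main}
    \sum_{i=1}^\infty e^{\nb i}\,|c_i(t)-\Q_i|
    \leq Ce^{-\lambda_\star t}\qquad\text{for all }t\geq0.
  \end{equation}
  Here $C$ depends only on the coefficients, $\varrho$, $\nu$, $M$ and
  $\lambda_\star$. In particular, one may always take
  $\lambda_\star=\min\{z/(4B),\,\delta\nb\underline a/3\}$, and if
  $a_i\to\infty$ one may take $\lambda_\star=\lambda_0$.
\end{thm}

This is \cite[Theorem 1.1]{CL13}, with one necessary correction. (We
refer to the arXiv version of that paper.) Its last clause offers the
rate $1/B$ when $a_i\to\infty$. \emph{That clause is false as
  printed}, and Appendix \ref{app:example} gives an explicit
counterexample. The rate which the argument of \cite{CL13} aims at is
$\lambda_0$ (see Theorem 4.1 there), and this is the rate we prove. In
passing from $\lambda_0$ to $1/B$, the factor $z$ in \eqref{eq:gap} and
the factor $4$ in Hardy's inequality were dropped. Theorem
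\ref{thm:main} does give the rate $1/B$ whenever $a_i\to\infty$ and
$1/B\leq\lambda_0$.

\begin{rem}
  In \cite{CL13} the estimate is stated with any weight $e^{\eta i}$,
  $0<\eta<\nb$, and for fixed coefficients the constant depends on
  $\eta$ rather than on $\nu$. This form follows from \eqref{eq:main}
  with either of the two displayed rates: first lower $\nu$ to a number
  $1/k$ with $k\in\mathbb N$, and note that only finitely many such
  numbers exceed $\eta$. Observe also that our $\nb$ and
  $\lambda_\star$ do not depend on $M$.
\end{rem}

\subsection{Method of proof}

The proof in \cite{CL13} constructs the linearized semigroup in a
Hilbert space, transfers its decay to a weighted $\ell^1$ space by the
method of \cite{GMM}, and deduces local nonlinear stability. The moment
bound and the convergence theorem of \cite{JN03} are then needed to
bring the solution close to equilibrium. We replace all of these steps
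by one Lyapunov functional.

Let $H$ be the relative free energy and $D=-H'$ its dissipation. Put
\[
  U=\sum_{i\geq1}|c_i-\Q_i|,\qquad
  V=\sum_{i\geq2}e^{\eta(t)i}\big(\sqrt{c_i}-\sqrt{\Q_i}\big)^2,
\]
where $\log\eta(t)$ is a suitable affine function of $H(t)$. We show
that
\begin{equation}
  \label{eq:scheme}
  V'\leq-\Lambda V+CU^2,\qquad
  U^2\leq C_\varepsilon D+\varepsilon V,\qquad
  H\leq CV.
\end{equation}
It follows at once that $V+LH$ decays exponentially for a large
constant $L$. The Hellinger distance is the right choice because it is
quadratic near equilibrium, like $D$, and has linear growth in $c_i$,
like a moment. In particular it controls $H$, which the square of a
weighted $\ell^1$ norm with small exponent does not. The spectral gap is
used only to improve the rate, through a Taylor expansion of $H$ and
$D$.

Several ingredients have precedents. That a large monomer density forces
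dissipation is an idea of \cite{JN03}, also used in \cite{CEL17}; Lemma
\ref{lem:small} is a version of it. The lower bound \eqref{eq:Dlow} is
standard, see \cite{CEL17}. The first inequality in \eqref{eq:scheme} is
a nonlinear relative of the dissipativity estimate in the proof of
\cite[Theorem 3.5]{CL13}. Combining a drift inequality with local
control is the principle behind Harris' theorem \cite{HM11} and the
weighted entropies of \cite{BCG08}. Decreasing exponential weights are
familiar from arguments of Cauchy-Kovalevskaya type. The use of Hardy's
inequality to bound $\lambda_0$ is due to \cite{CL13}. What we believe
to be new is the functional $V+LH$ and the way it is used.

Section \ref{sec:energy} contains the estimates on $H$ and $D$, and
Section \ref{sec:V} those on $V$. Theorem \ref{thm:main} is proved in
Section \ref{sec:proof}, except for the assertions on $B$, which are in
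Appendix \ref{app:hardy}.

\section{The free energy and its dissipation}
\label{sec:energy}

\subsection{The truncated equations}

As in \cite{BCP86}, we compute with a finite system, for which
differentiation and summation by parts need no justification. Until
Section \ref{sec:limit} we assume the following.

\begin{hyp}
  \label{hyp:finite}
  The coefficients satisfy \eqref{eq:hyp}, $0<\varrho<\rs$, $\nu>0$ and
  $m\geq2$. The vector $c=(c_1,\dots,c_m)$ solves \eqref{eq:BD} with
  $W_k:=0$ for $k\geq m$. Its initial values are strictly positive, and
  $\sum_{i\leq m}ic_i(0)=\sum_{i\leq m}i\Q_i$.
\end{hyp}

This system conserves mass. As long as $c$ is positive, each
$c_i'/c_i$ is bounded below by a constant, so $c$ is global and stays
positive. Sums run over $1\leq i\leq m$ unless the upper limit $\infty$
is shown. The letter $C$ denotes constants which depend only on the
coefficients, $\varrho$, $\nu$ and the parameters named in each
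statement. \emph{No constant depends on $m$ or $t$.} We write
\begin{gather*}
  u_i=c_i-\Q_i,\qquad s_i=\sqrt{c_i}-\sqrt{\Q_i},\qquad
  f_i=\sqrt{c_i/\Q_i},\\
  U=\sum_i|u_i|,\qquad S=\sum_is_i^2,\qquad R=\sum_i is_i^2.
\end{gather*}
Thus $\sum_i iu_i=0$ and $\sum_i ic_i\leq\varrho$. Since
$u_i=s_i(\sqrt{c_i}+\sqrt{\Q_i})$, we have $s_i^2\leq u_i^2/\Q_i$ and,
by Cauchy-Schwarz,
\begin{equation}
  \label{eq:CS}
  U^2\leq4\varrho S,\qquad
  \Big(\sum_{i>N}i|u_i|\Big)^2\leq4\varrho\sum_{i>N}is_i^2
  \quad(N\geq1).
\end{equation}

The relative free energy is
$H=\sum_i\big(c_i\log(c_i/\Q_i)-c_i+\Q_i\big)$. Summation by parts and
\eqref{eq:DB} give
\[
  H'=-D,\qquad
  D:=\sum_{i<m}W_i\log\frac{a_ic_1c_i}{b_{i+1}c_{i+1}}.
\]
From $(x-y)\log(x/y)\geq4(\sqrt x-\sqrt y)^2$ and \eqref{eq:DB} we get
\begin{equation}
  \label{eq:Dlow}
  \frac D4\geq\sum_{i<m}\big(\sqrt{b_{i+1}c_{i+1}}-\sqrt{a_ic_1c_i}\big)^2
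  =\sum_{i<m}za_i\Q_i(f_{i+1}-f_1f_i)^2.
\end{equation}

\subsection{Two basic estimates}

Let $\gamma:=\sup_{i\geq1}i^{-1}\log(\varrho/\Q_i)$. This number is
positive, and it is finite by \eqref{eq:hyp}.

\begin{lem}
  \label{lem:H}
  With $H_*:=2(2+\gamma)\varrho$ we have
  \[
    S\leq H\leq\sum_is_i^2(2+2\log_+f_i)\leq(2+\gamma)R\leq H_*.
  \]
\end{lem}

\begin{proof}
  We have $H=\sum_i\Q_i\psi(f_i)$ with $\psi(f)=2f^2\log f-f^2+1$, and
  $s_i^2=\Q_i(f_i-1)^2$. The first inequality holds because
  $\psi(f)-(f-1)^2=2f(f\log f-f+1)\geq0$. The second is Taylor's
  formula, since $\psi(1)=\psi'(1)=0$ and $\psi''(f)=4+4\log f$. The
  last two follow from $2\log f_i\leq\log(\varrho/\Q_i)\leq\gamma i$ and
  $s_i^2\leq c_i+\Q_i$.
\end{proof}

The next lemma says that the dissipation controls the small clusters. It
is here that the mass constraint selects the equilibrium.

\begin{lem}
  \label{lem:small}
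  There are constants $K>0$ and $K_N>0$ ($N\geq1$), depending only on
  the coefficients and $\varrho$ (and on $N$ for $K_N$), such that
  \begin{gather}
    \label{eq:c1}
    c_1\leq z+\delta+KD,\\
    \label{eq:U}
    U\leq2K_N\sqrt D+2\sum_{i>N}i|u_i|.
  \end{gather}
\end{lem}

\begin{proof}
  Split $u_i=p_i+r_i$, where $p_i=c_i-Q_ic_1^i$ and
  $r_i=Q_i(c_1^i-z^i)$. Then
  \[
    p_1=0,\qquad b_{i+1}p_{i+1}=a_ic_1p_i-W_i\quad(i<m).
  \]
  Since $a_ic_1c_i\leq A\varrho^2$ and $b_{i+1}c_{i+1}\leq A\varrho$,
  \eqref{eq:Dlow} gives
  $|W_i|\leq\frac12\sqrt A(\varrho+\sqrt\varrho)\sqrt D$. By induction
  on $i$ we obtain $\sum_{i\leq N}i|p_i|\leq K_N\sqrt D$. The mass
  constraint reads
  \[
    \sum_{i\leq N}ir_i=-\sum_{i\leq N}ip_i-\sum_{i>N}iu_i,
  \]
  and all the $r_i$ have the sign of $r_1=c_1-z$. Hence
  $\sum_{i\leq N}i|r_i|\leq K_N\sqrt D+\sum_{i>N}i|u_i|$, which proves
  \eqref{eq:U}. If $c_1\geq z$, the same identity and $-u_i\leq\Q_i$
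  give
  \[
    c_1-z\leq K_N\sqrt D+\sum_{i=N+1}^\infty i\Q_i.
  \]
  Fix $N$ so that the last sum is at most $\delta/2$. Then
  \eqref{eq:c1} holds with $K=K_N^2/(2\delta)$.
\end{proof}

\section{A weighted Hellinger distance}
\label{sec:V}

\subsection{Definition and comparison with the free energy}

Set
\begin{equation}
  \label{eq:eta}
  \eta_0:=\min\Big\{\nu,\frac\delta{\zs}\Big\},\qquad
  \eta(t):=\eta_0e^{-2AK(H(0)-H(t))},\qquad
  \nb:=\eta_0e^{-2AKH_*}.
\end{equation}
Then $\nb<\nu$, $\nb\leq\eta(t)\leq\eta_0<1$ and $\eta'=-2AK\eta D$. The
choice of $\eta_0$ ensures that
\begin{equation}
  \label{eq:eta0}
  e^{-\eta_0}\zs\geq\zs-\delta=z+3\delta,
  \qquad\text{and hence}\qquad
  \sum_{i=1}^\infty i^2e^{\eta_0i}\Q_i<\infty.
\end{equation}
We define
\[
  V:=\sum_{i\geq2}e^{\eta i}s_i^2.
\]

\begin{lem}
  \label{lem:compare}
  We have
  \begin{equation}
    \label{eq:compare}
    H+R+\sum_ie^{\nb i}s_i^2\leq CV,\qquad
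    \sum_ie^{\nb i}|u_i|\leq C(V+\sqrt V).
  \end{equation}
  For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such
  that
  \begin{equation}
    \label{eq:UD}
    U^2\leq C_\varepsilon D+\varepsilon V.
  \end{equation}
\end{lem}

\begin{proof}
  By the mass constraint, \eqref{eq:CS} and $i\leq e^{\nb i}/\nb$,
  \[
    zs_1^2\leq u_1^2\leq\Big(\sum_{i\geq2}i|u_i|\Big)^2
    \leq\frac{4\varrho}{\nb}V.
  \]
  Together with Lemma \ref{lem:H}, this gives the first bound in
  \eqref{eq:compare}. The second follows from
  $u_i=s_i^2+2\sqrt{\Q_i}\,s_i$, Cauchy-Schwarz and \eqref{eq:eta0}.
  Finally, \eqref{eq:U} and \eqref{eq:CS} give
  \[
    U^2\leq8K_N^2D+32\varrho\,\sup_{i>N}\big(ie^{-\nb i}\big)\,V,
  \]
  and \eqref{eq:UD} follows on taking $N$ large.
\end{proof}

\subsection{The drift inequality}

\begin{prp}
  \label{prp:drift}
  Let $0<\Lambda<\delta\,\nb\liminf_{i\to\infty}a_i$. Then
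  \[
    V'\leq-\Lambda V+CU^2\qquad\text{for all }t\geq0.
  \]
\end{prp}

\begin{proof}
  For $2\leq i\leq m$ we have $c_i'=(\A c)_i$, where
  \[
    (\A v)_i:=c_1a_{i-1}v_{i-1}+b_{i+1}v_{i+1}-(c_1a_i+b_i)v_i,
  \]
  and the terms containing $a_m$ or $b_{m+1}$ are deleted. By the
  arithmetic-geometric mean inequality,
  \[
    (1-1/f_i)\,c_j+(1-f_i)\,\Q_j\leq s_j^2
    \qquad\text{for all }i,j,
  \]
  with equality when $j=i$. The off-diagonal entries of $\A$ are
  nonnegative, so
  \begin{equation}
    \label{eq:Kato}
    (s_i^2)'=(1-1/f_i)(\A c)_i\leq(\A s^2)_i+(f_i-1)(\A\Q)_i.
  \end{equation}
  By \eqref{eq:DB}, $(\A\Q)_i=u_1(b_i/z-a_i)\Q_i$, again with $a_m$
  deleted. The last term of \eqref{eq:Kato} is therefore at most
  $CU\,i\sqrt{\Q_i}\,|s_i|$. Multiply \eqref{eq:Kato} by $e^{\eta i}$
  and sum over $i\geq2$. Collecting the coefficient of each $s_i^2$, and
  using Cauchy-Schwarz and \eqref{eq:eta0} for the last term, we find
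  \begin{equation}
    \label{eq:Vprime}
    V'\leq\sum_{i\geq2}\kappa_ie^{\eta i}s_i^2
    +e^{2\eta}a_1c_1s_1^2+CU\sqrt V,
  \end{equation}
  where
  \[
    \kappa_i:=i\eta'+(e^\eta-1)(a_ic_1-e^{-\eta}b_i).
  \]
  (The terms missing at the endpoints $i=2$ and $i=m$ are nonnegative,
  and we have added them.)

  Now insert \eqref{eq:c1}. Since $e^\eta-1\leq2\eta$, we have
  $(e^\eta-1)a_iKD\leq2AK\eta D\,i=-i\eta'$. The dissipation thus drops
  out, which is the purpose of \eqref{eq:eta}, and
  \[
    \kappa_i\leq(e^\eta-1)\big((z+\delta)a_i-e^{-\eta_0}b_i\big)
    \leq Ci.
  \]
  By \eqref{eq:eta0} and $b_i/a_i\to\zs$, we have
  $e^{-\eta_0}b_i\geq(z+2\delta)a_i$ for large $i$, and then
  $\kappa_i\leq-\delta\nb a_i$. So there are $\Lambda'>\Lambda$ and $n$,
  independent of $m$ and $t$, such that $\kappa_i\leq-\Lambda'$ for
  $i>n$. For $i\leq n$ we use $s_i^2\leq U^2/\Q_i$. Then
  \eqref{eq:Vprime} becomes
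  \[
    V'\leq-\Lambda'V+CU^2+CU\sqrt V,
  \]
  and Young's inequality finishes the proof.
\end{proof}

\subsection{The spectral gap as a bound on the dissipation}

The next estimate serves only to improve the rate.

\begin{prp}
  \label{prp:gap}
  With $\theta:=\min\{1/2,\nb/\gamma\}$ we have
  \[
    2\lambda_0H\leq D+CV^{1+\theta}.
  \]
\end{prp}

\begin{proof}
  Let $g_i=f_i-1$, so that $\Q_ig_i^2=s_i^2$, and put
  \[
    E:=\sum_{i<m}za_i\Q_i(g_{i+1}-g_i-g_1)^2.
  \]
  Extend $g$ by $g_{i+1}=g_i+g_1$ for $i\geq m$, and apply
  \eqref{eq:gap} to $h_i=g_i-\tau i$, with $\tau$ chosen so that
  $\sum_{i=1}^\infty i\Q_ih_i=0$. The right-hand side of \eqref{eq:gap}
  equals $E$. The mass constraint says that
  $2\sum_{i\leq m}i\Q_ig_i=-R$, so
  \[
    E\geq\lambda_0\sum_{i\leq m}\Q_i(g_i-\tau i)^2
    \geq\lambda_0(S+\tau R+\tau^2z)
    \geq\lambda_0\Big(S-\frac{R^2}{4z}\Big).
  \]
  On the other hand, $f_{i+1}-f_1f_i=(g_{i+1}-g_i-g_1)-g_1g_i$. By
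  \eqref{eq:Dlow} and the triangle inequality,
  \[
    \sqrt E\leq\tfrac12\sqrt D+|s_1|\Big(\sum_ia_is_i^2\Big)^{1/2}
    \leq\tfrac12\sqrt D+\sqrt A\,R.
  \]
  Hence $2\sqrt{\lambda_0S}\leq\sqrt D+CR$. For nonnegative numbers,
  $x\leq y+w$ implies $x^2\leq y^2+2xw$. Using $S\leq R\leq2\varrho$ and
  \eqref{eq:compare}, we get
  \begin{equation}
    \label{eq:SD}
    4\lambda_0S\leq D+CR^{3/2}\leq D+CV^{1+\theta}.
  \end{equation}

  It remains to compare $H$ with $2S$. As $2\theta\leq1$, we have
  $2\log_+f_i\leq|g_i|^{2\theta}/\theta$. Also
  $g_i^2\leq S/\Q_i\leq Se^{\gamma i}/\varrho$ and
  $\theta\gamma\leq\nb$. So Lemma \ref{lem:H} and \eqref{eq:compare}
  give
  \[
    H\leq2S+CS^\theta\sum_ie^{\nb i}s_i^2\leq2S+CV^{1+\theta}.
  \]
  Multiply by $2\lambda_0$ and use \eqref{eq:SD}.
\end{proof}

\section{Exponential convergence to equilibrium}
\label{sec:proof}

\subsection{The truncated equations}

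\begin{prp}
  \label{prp:finite}
  Assume Hypothesis \ref{hyp:finite} and
  $\sum_ie^{\nu i}c_i(0)\leq2M$, and let $\lambda_\star$ satisfy
  \eqref{eq:admissible}. Then
  \[
    \sum_{i\leq m}e^{\nb i}|c_i(t)-\Q_i|\leq Ce^{-\lambda_\star t}
    \qquad\text{for all }t\geq0.
  \]
\end{prp}

\begin{proof}
  Fix $\Lambda$ with
  $2\lambda_\star<\Lambda<\delta\nb\liminf_ia_i$. By \eqref{eq:compare}
  it suffices to show that $V(t)\leq Ce^{-2\lambda_\star t}$.

  \medskip\noindent\emph{Step 1: exponential decay.}
  Proposition \ref{prp:drift} and \eqref{eq:UD}, with $\varepsilon$
  small, give $V'\leq-\frac\Lambda2V+LD$ for some constant $L>0$. Since
  $H'=-D$ and $H\leq CV$, there is a constant $\beta_0>0$ such that
  \[
    (V+LH)'\leq-\frac\Lambda2V\leq-\beta_0(V+LH).
  \]
  Also $H(0)\leq H_*$ and
  $V(0)\leq2M+\sum_ie^{\eta_0i}\Q_i\leq C$. Hence
  $V(t)\leq Ce^{-\beta_0t}$.

  \medskip\noindent\emph{Step 2: the rate.}
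  Suppose that $V(t)\leq Ce^{-\beta t}$ for some
  $\beta\in(0,2\lambda_\star)$, and let
  $\tilde\beta=\min\{2\lambda_\star,(1+\theta/2)\beta\}$. By Proposition
  \ref{prp:gap},
  \[
    (e^{\tilde\beta t}H)'\leq e^{\tilde\beta t}(2\lambda_0H-D)
    \leq Ce^{\tilde\beta t}V^{1+\theta}\leq Ce^{-\theta\beta t/2},
  \]
  so $H(t)\leq Ce^{-\tilde\beta t}$. Since
  $U^2\leq4\varrho S\leq4\varrho H$, Proposition \ref{prp:drift} gives
  $V'\leq-\Lambda V+Ce^{-\tilde\beta t}$. As $\Lambda>\tilde\beta$, we
  conclude that $V(t)\leq Ce^{-\tilde\beta t}$. Starting from $\beta_0$,
  we reach $2\lambda_\star$ after a number of such steps which depends
  only on $\theta$ and $\lambda_\star/\beta_0$.
\end{proof}

\subsection{The full equations}
\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  The assertions on $B$ are Lemma \ref{lem:hardy}. Let $c$ now be the
  solution in the theorem, and define $\nb$ by \eqref{eq:eta}. Let $c^m$
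  solve the truncated system with initial values
  \[
    c_i^m(0)=\xi_m\big(c_i(0)+m^{-2}e^{-\nu i}\big)\qquad(i\leq m),
  \]
  where $\xi_m>0$ is chosen so that Hypothesis \ref{hyp:finite} holds.
  Then $\xi_m\to1$, so Proposition \ref{prp:finite} applies for large
  $m$, with a constant independent of $m$.

  Each $c_i^m$ is bounded and Lipschitz in time, uniformly in $m$,
  because $\sum_k|W_k|\leq A\varrho(1+\varrho)$. By the Arzel\`a-Ascoli
  theorem, along a subsequence every $c_i^m$ converges locally uniformly
  in time. The uniform bound on $\sum_ie^{\nb i}c_i^m(t)$ makes the
  tails of $\sum_kW_k$ uniformly small. So the limit solves the
  integrated form of \eqref{eq:BD} with datum $c(0)$, and by uniqueness
  it equals $c$. Fatou's lemma now gives \eqref{eq:main}.
\end{proof}

\appendix

\section{The discrete Hardy inequality}
\label{app:hardy}

For completeness we include the bound on $\lambda_0$. It is the bound of
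\cite[Theorem 2.15]{CL13} with the factor $z$ restored, and the argument
is the classical one for Hardy's inequality \cite{Muck72,Miclo99}. In
the appendices, sums are not truncated.

\begin{lem}
  \label{lem:hardy}
  Assume \eqref{eq:hyp} and $0<z<\zs$. Then $B<\infty$ and
  $\lambda_0\geq z/(4B)$.
\end{lem}

\begin{proof}
  Let $\omega_j=a_j\Q_j$, $T_k=\sum_{j>k}\Q_j$ and
  $P_k=\sum_{j\leq k}1/\omega_j$, so that $B=\sup_kT_kP_k$. Both
  $\Q_{k+1}/\Q_k$ and $\omega_{k+1}/\omega_k$ tend to $z/\zs<1$.
  Comparison with geometric series gives $T_k\leq C\Q_k$ and
  $P_k\leq C/\omega_k$. Hence $B\leq C/\underline a$.

  The inequality $(x-y)/\sqrt x\leq2(\sqrt x-\sqrt y)$ gives, by
  telescoping,
  \[
    \sum_{j\leq k}\frac1{\omega_j\sqrt{P_j}}\leq2\sqrt{P_k},\qquad
    \sum_{k\geq j}\Q_{k+1}\sqrt{P_k}
    \leq\sqrt B\sum_{k\geq j}\frac{\Q_{k+1}}{\sqrt{T_k}}
    \leq2\sqrt{BT_j}\leq\frac{2B}{\sqrt{P_j}}.
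  \]
  Take $h$ as in \eqref{eq:gap} and let $d_j=h_{j+1}-h_j-h_1$. By the
  condition $\sum_i i\Q_ih_i=0$ and Cauchy-Schwarz,
  \begin{align*}
    \sum_i\Q_ih_i^2
    &\leq\sum_i\Q_i(h_i-ih_1)^2
      =\sum_k\Q_{k+1}\Big(\sum_{j\leq k}d_j\Big)^2\\
    &\leq2\sum_k\Q_{k+1}\sqrt{P_k}\sum_{j\leq k}\omega_j\sqrt{P_j}\,d_j^2
      \leq4B\sum_j\omega_jd_j^2.
  \end{align*}
  This is \eqref{eq:gap} with constant $z/(4B)$.
\end{proof}

\section{A counterexample to the rate \texorpdfstring{$1/B$}{1/B}}
\label{app:example}

Fix $\varrho>0$ and take
\[
  a_i=i/\varrho\quad(i\geq1),\qquad b_i=2i-3\quad(i\geq2),\qquad
  c(0)=(\varrho,0,0,\dots).
\]
Then \eqref{eq:hyp} holds with $\zs=2\varrho$, and $a_i\to\infty$. The
sequence $Q_i\zs^i$ is increasing, so $\rs=\infty$ and the solution is
subcritical. The number of clusters $\mathcal N=\sum_ic_i$ satisfies the
closed equation
\[
  \mathcal N'=-\sum_{k\geq1}W_k
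  =-c_1+\sum_{i\geq2}(2i-3)c_i=2\varrho-3\mathcal N.
\]
Thus $\mathcal N(t)=\frac23\varrho+\frac13\varrho e^{-3t}$. The same
identity for the stationary solution gives $\sum_i\Q_i=\frac23\varrho$,
and therefore
\[
  \sum_i|c_i(t)-\Q_i|\geq\frac\varrho3\,e^{-3t}.
\]
No rate larger than $3$ is possible, whatever the value of $\varrho$.

On the other hand, $Q_i$ is proportional to $\varrho^{1-i}$. So $z$ and
$\Q_i$ are proportional to $\varrho$, while $a_i\Q_i$ does not depend on
$\varrho$. Hence $B=\varrho B_1$, where $B_1<\infty$ is the value of $B$
for $\varrho=1$. For $\varrho<1/(3B_1)$ we have $1/B>3$, and convergence
at rate $1/B$ fails. The quantity $z/(4B)$ in Theorem \ref{thm:main} is
unchanged by this rescaling.

\begin{thebibliography}{99}

\bibitem{BCG08}
D.~Bakry, P.~Cattiaux and A.~Guillin.
Rate of convergence for ergodic continuous Markov processes: Lyapunov
versus Poincar\'e.
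\emph{J. Funct. Anal.} 254 (2008), 727--759.

\bibitem{BC88}
J.~M. Ball and J.~Carr.
Asymptotic behaviour of solutions to the Becker-D\"oring equations for
arbitrary initial data.
\emph{Proc. Roy. Soc. Edinburgh Sect. A} 108 (1988), 109--116.

\bibitem{BCP86}
J.~M. Ball, J.~Carr and O.~Penrose.
The Becker-D\"oring cluster equations: basic properties and asymptotic
behaviour of solutions.
\emph{Comm. Math. Phys.} 104 (1986), 657--692.

\bibitem{BD35}
R.~Becker and W.~D\"oring.
Kinetische Behandlung der Keimbildung in \"ubers\"attigten D\"ampfen.
\emph{Ann. Phys.} 24 (1935), 719--752.

\bibitem{CEL17}
J.~A. Ca\~nizo, A.~Einav and B.~Lods.
Trend to equilibrium for the Becker-D\"oring equations: an analogue of
Cercignani's conjecture.
\emph{Anal. PDE} 10 (2017), 1663--1708.

\bibitem{CL13}
J.~A. Ca\~nizo and B.~Lods.
Exponential convergence to equilibrium for subcritical solutions of the
Becker-D\"oring equations.
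\emph{J. Differential Equations} 255 (2013), 905--950. arXiv:1211.5265.

\bibitem{GMM}
M.~P. Gualdani, S.~Mischler and C.~Mouhot.
Factorization of non-symmetric operators and exponential $H$-theorem.
\emph{M\'em. Soc. Math. Fr.} 153 (2017).

\bibitem{HM11}
M.~Hairer and J.~C. Mattingly.
Yet another look at Harris' ergodic theorem for Markov chains.
In \emph{Seminar on Stochastic Analysis, Random Fields and Applications
  VI}, Progr. Probab. 63, Birkh\"auser, 2011, 109--117.

\bibitem{HY16}
E.~Hingant and R.~Yvinec.
Deterministic and stochastic Becker-D\"oring equations: past and recent
mathematical developments. arXiv:1609.00697.

\bibitem{JN03}
P.-E. Jabin and B.~Niethammer.
On the rate of convergence to equilibrium in the Becker-D\"oring
equations.
\emph{J. Differential Equations} 191 (2003), 518--543.

\bibitem{Miclo99}
L.~Miclo.
An example of application of discrete Hardy's inequalities.
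\emph{Markov Process. Related Fields} 5 (1999), 319--330.

\bibitem{Muck72}
B.~Muckenhoupt.
Hardy's inequality with weights.
\emph{Studia Math.} 44 (1972), 31--38.

\bibitem{MP16}
R.~W. Murray and R.~L. Pego.
Algebraic decay to equilibrium for the Becker-D\"oring equations.
\emph{SIAM J. Math. Anal.} 48 (2016), 2819--2842. arXiv:1509.01762.

\bibitem{Penrose89}
O.~Penrose.
Metastable states for the Becker-D\"oring cluster equations.
\emph{Comm. Math. Phys.} 124 (1989), 515--541.

\end{thebibliography}

\end{document}
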